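\documentclass[a4paper,leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gn}{\mathcal{G}^{(0)}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Cr}{\mathrm{C}^*_{\mathrm{r}}}
\newcommand{\BT}{B_{(\mathrm{T}_1)}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
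\newtheorem{example}[theorem]{Example}

\begin{document}

\noindent
\textbf{\Large Thoma's theorem for arbitrary ample groupoids\\ and inverse semigroups}

\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC classification: 20M18; 22A22, 20M30, 46L05}}
\footnotetext{\textit{Keywords: inverse semigroup, non-Hausdorff groupoid, forbidden subquotient, CCR, type I}}

\vspace{2em}
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract}.
We characterise the CCR and type I properties of ample groupoids in terms of compact open bisections, assuming neither the Hausdorff property nor second countability. For an arbitrary inverse semigroup we obtain criteria that refer only to the semigroup, and not to its booleanization. They include a complete list of forbidden subquotients for the CCR property and, in the group-bound and $E^*$-unitary cases, for the type I property.

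\section{Introduction}

Inverse semigroups and ample groupoids are two languages for partial symmetry. The compact open bisections of an ample groupoid $\G$ form a Boolean inverse semigroup $\Gamma(\G)$, from which noncommutative Stone duality recovers $\G$ \cite{LL13}. In the other direction, every inverse semigroup $S$ has a universal groupoid $\G(S)$ with the same representation theory \cite{Pat99}. This groupoid is frequently not Hausdorff.

Favre and Raum \cite{FR20} expressed the CCR and type I properties of a second countable, ample Hausdorff groupoid through forbidden subquotients of $\Gamma(\G)$. Our first two results remove both topological hypotheses. In the type I case they also replace a class of forbidden subquotients by one forbidden subsemigroup. This is the \emph{gauge monoid} $M$, which consists of the empty map and the partial bijections
\[
  m_{v,w}\colon w\xi \mapsto v\xi
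\]
of the set of infinite binary sequences, where $v,w$ are finite words of equal length. The monoid $\BT$ of \cite{FR20} is recalled in Example \ref{ex:brandt}.

\begin{introtheorem}\label{thm:A}
An ample groupoid $\G$ is CCR precisely when both of the following hold.
\begin{itemize}
\item All group quotients of corners of $\Gamma(\G)$ are virtually abelian.
\item $\BT$ is not a Boolean subquotient of $\Gamma(\G)$.
\end{itemize}
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
An ample groupoid $\G$ is type I precisely when both of the following hold.
\begin{itemize}
\item All group quotients of corners of $\Gamma(\G)$ are virtually abelian.
\item No subsemigroup of $\Gamma(\G)$ is isomorphic to $M$.
\end{itemize}
\end{introtheorem}

The model for such statements is Thoma's theorem that a discrete group is type I exactly when it is virtually abelian \cite{Tho68}. For second countable Hausdorff groupoids, Clark \cite{Cla07} and van Wyk \cite{vW17,vW18} described both properties through the orbit space and the isotropy groups. Under the same hypotheses, Christensen and Neshveyev \cite[Proposition 4.8]{CN24} phrased the \'etale type I case in terms of discrete orbits. Clark, Steinberg and van Wyk \cite{CSW19} proved ring theoretic analogues, which allow non-Hausdorff groupoids but retain second countability. Without countability the orbit space no longer suffices (Example \ref{ex:transitive}). We show that discreteness of orbits remains the right condition, using Glimm's method of nested matrix units \cite{Gli61a,Gli61b}.

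Favre and Raum also raised the question of a Thoma theorem for inverse semigroups. Their answer forbids subquotients of the booleanization of $S$. It is derived from Clark's theorem, so its proof requires $\G(S)$ to be second countable and Hausdorff. They point out in \cite[Remark 5.1]{FR20} that their type I condition has no direct translation into a statement about $S$. Our next two results are stated inside $S$ and hold for every inverse semigroup. The Brandt monoid and the tail monoids are explicit monoids of partial bijections, defined in Examples \ref{ex:brandt} and \ref{ex:tail}.

\begin{introtheorem}\label{thm:C}
An inverse semigroup is CCR precisely when none of its subquotients is
\begin{enumerate}
\item a group that is not virtually abelian,
\item the bicyclic monoid,
\item the Brandt monoid $B_\omega^1$, or
\item a tail monoid.
\end{enumerate}
\end{introtheorem}

Given a sequence $(s_n)_{n \geq 1}$ in $S$ and a finite set $F = \{n_1 < \dots < n_k\}$, put $s_F = s_{n_1} \dotsm s_{n_k}$, where $s_\emptyset$ is a formal identity. Let $p_N$ be the product of the idempotents $s_F^* s_F$ over all $F \subseteq \{1, \dots, N\}$.

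\begin{introtheorem}\label{thm:D}
An inverse semigroup $S$ is type I precisely when both of the following hold.
\begin{enumerate}
\item All group subquotients of $S$ are virtually abelian.
\item For every sequence $(s_n)_{n \geq 1}$ in $S$ there are $n \leq N$ and $F \subseteq \{n+1, \dots, N\}$ with $s_F p_N \in s_n S$.
\end{enumerate}
\end{introtheorem}

For two standard classes we turn this criterion into a list of forbidden subquotients. The half-line monoids below are monoids of partial translations of densely ordered abelian groups, see Example \ref{ex:halfline}.

\begin{introtheorem}\label{thm:E}
Let $S$ be an inverse semigroup whose group subquotients are virtually abelian.
\begin{enumerate}
\item If $S$ is group-bound, then it is type I precisely when $M$ is not a subquotient.
\item If $S$ is $E^*$-unitary, then it is type I precisely when neither $M$ nor any half-line monoid is a subquotient.
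\end{enumerate}
The list in the second statement cannot be replaced by one with fewer than $2^{\aleph_0}$ members.
\end{introtheorem}

Section \ref{sec:prelim} fixes our conventions. Section \ref{sec:orbits} describes discreteness of orbits in terms of bisections, and Section \ref{sec:isotropy} treats isotropy groups and representations. Sections \ref{sec:ccr} and \ref{sec:typeI} use the inclusion order on filters to produce subquotients of an inverse semigroup. The main results are assembled in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Background on inverse semigroups and their groupoids can be found in \cite{Law98,Pat99}.

\subsection{Inverse semigroups and their subquotients}

Let $S$ be an inverse semigroup with semilattice of idempotents $E = E(S)$. We write $\supp s = s^*s$ and $\im s = ss^*$. A \emph{corner} of $S$ is a monoid $eSe$ with $e \in E$. A \emph{subquotient} is a homomorphic image of an inverse subsemigroup. We call $S$ \emph{group-bound} if every $s \in S$ has a power in a subgroup, that is, $\supp s^k = \im s^k$ for some $k \geq 1$. We call it \emph{$E^*$-unitary} if every element above a non-zero idempotent is idempotent. No zero is required, so $E$-unitary semigroups are included. The \emph{bicyclic monoid} is the inverse monoid generated by the map $n \mapsto n+1$ on $\N = \{0,1,\dots\}$.

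In a \emph{Boolean inverse semigroup} the idempotents form a generalized Boolean algebra, and orthogonal pairs have joins, over which multiplication distributes. A homomorphism is \emph{additive} if it preserves zero and orthogonal joins. A \emph{Boolean subquotient} is an additive image of an inverse subsemigroup that is closed under orthogonal joins and differences of idempotents. A group $H$ is a \emph{group quotient} if $H \cup \{0\}$ is an additive image. Finally, a Boolean inverse semigroup is \emph{$0$-simplifying} if no proper non-zero ideal is closed under orthogonal joins.

\subsection{Ample groupoids}

An \emph{ample groupoid} $\G$ is an \'etale groupoid whose unit space $\Gn$ is locally compact, Hausdorff and totally disconnected. We assume nothing else. Source and range are denoted by $d$ and $r$, and the isotropy group at $x$ by $\G|_x$. The idempotents of $\Gamma(\G)$ are the compact open subsets of $\Gn$, and $s \in \Gamma(\G)$ induces a homeomorphism $x \mapsto sx$ from $\supp s$ to $\im s$. Hence an orbit is either discrete or without isolated points. It is closed and discrete if and only if it has finite intersection with every compact open subset of $\Gn$. If $s, s' \in \Gamma(\G)$ share an element $g$, then $sV = s'V$ for all sufficiently small compact open neighbourhoods $V$ of $d(g)$.

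The functions $1_s$, $s \in \Gamma(\G)$, span a $*$-algebra $\C\G$. Its universal $\Cs$-completion is the full groupoid algebra $\Cs(\G)$, see \cite{Nes26} for this generality. The reduced algebra $\Cr(\G)$ is its completion in the regular representations $\lambda_x$ on $\ell^2(d^{-1}(x))$, $x \in \Gn$. We abbreviate $\pi(1_s)$ to $\pi(s)$.

\subsection{The universal groupoid}\label{sec:universal}

A \emph{filter} of $S$ is a non-empty, upward closed subsemigroup of $E$. We allow $E$ itself, so a zero of $S$ is treated like any other element. Filters are topologised as a subspace of $\{0,1\}^E$. Inclusion is a closed relation, and every chain converges to its union. The sets $D_e = \{x \mid e \in x\}$ are compact and open. The sets $D_e \setminus (D_{f_1} \cup \dots \cup D_{f_k})$ form a basis, and they are convex for inclusion.

We say that $s \in S$ is \emph{defined at} $x$ if $\supp s \in x$, and then put
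\[
  sx = \{e \in E \mid s^*es \in x\}.
\]
This is the filter generated by the idempotents $ses^*$, $e \in x$. The homeomorphism $s \colon D_{\supp s} \to D_{\im s}$ preserves inclusions, intersections and unions of chains. It maps the filters containing $x$ onto those containing $sx$, and it fixes $E$.

The universal groupoid $\G(S)$ consists of the germs $[s,x]$ of this action, where $[s,x] = [t,x]$ if $se = te$ for some $e \in x$. It is ample, and $\Cs(S) \cong \Cs(\G(S))$ and $\Cr(S) \cong \Cr(\G(S))$ by \cite{Pat99,KS02}. An \emph{orbit of $S$} means an orbit of $\G(S)$.

\begin{lemma}\label{lem:pullback}
Let $T \subseteq S$ be an inverse subsemigroup and $\phi \colon T \to Q$ a surjective homomorphism. There is an order embedding $x \mapsto \tilde x$ of the filters of $Q$ into those of $S$ such that $t \in T$ is defined at $\tilde x$ if and only if $\phi(t)$ is defined at $x$, and then $t \tilde x = \widetilde{\phi(t)x}$.
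\end{lemma}
\begin{proof}
Let $\tilde x$ be the filter generated by $\{e \in E(T) \mid \phi(e) \in x\}$. This set equals $\tilde x \cap T$, and $\phi$ maps it onto $x$. The assertions now follow from the two descriptions of the action.
\end{proof}

\subsection{The CCR and type I properties}

A $\Cs$-algebra is \emph{CCR}, respectively \emph{type I}, if its image in each irreducible representation equals, respectively contains, the compact operators. For the latter it suffices that each image contains one non-zero compact operator. Both properties pass to quotients and subalgebras, also in the non-separable case \cite[Section IV.1]{Bla06}. The CAR algebra $\bigotimes_{\N} \mathrm{M}_2(\C)$ is not type I. We attribute these properties to $\G$ or $S$ if the full $\Cs$-algebra has them.

\begin{theorem}[\cite{Tho68,Kan69,Smi72}]\label{thm:thoma}
Let $H$ be a discrete group. If $\Cr(H)$ is type I, then $H$ is virtually abelian. If $H$ is virtually abelian, then its irreducible unitary representations are finite dimensional.
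\end{theorem}

\section{Discreteness of orbits}\label{sec:orbits}

Throughout this section $\G$ is an ample groupoid. We first consider orbits that are closed and discrete, adapting \cite[Proposition 3.2]{FR20} so as to avoid convergent sequences.

\begin{example}\label{ex:brandt}
Let $e_{mn}$ be the partial bijection of $\N$ with domain $\{n\}$ and range $\{m\}$. The \emph{Brandt monoid} $B_\omega^1$ consists of these maps, the empty map and the identity. It generates the Boolean inverse monoid $\BT$ of those partial bijections of $\N$ that have finite domain or fix all but finitely many points of $\N$.
\end{example}

\begin{proposition}\label{prop:closed}
All orbits of $\G$ are closed and discrete if and only if $\BT$ is not a Boolean subquotient of $\Gamma(\G)$.
\end{proposition}
\begin{proof}
Suppose that a compact open set $V$ contains infinitely many points of an orbit $O$. Splitting off one piece at a time, we find disjoint compact open sets $V_0, V_1, \dots \subseteq V$ and points $x_n \in V_n \cap O$. Choose $s_n \in V_n \Gamma(\G) V_0$ with $s_n x_0 = x_n$. The Boolean inverse semigroup generated by $V$ and the $s_n$ leaves $\{x_n \mid n \in \N\}$ invariant. Its action on this set is additive, and sends $V$ to the identity and $s_n$ to $e_{n0}$. So its image is $\BT$.

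Conversely, let $\Gamma(\G) \supseteq C \to \BT$ be a Boolean subquotient. Lift the identity to an idempotent $V$ and $e_{n0}$ to $s_n \in VCV$. Multiplying $s_n$ on the left by $V \setminus \bigcup_{k<n} \im s_k$, we make the sets $\im s_n$ disjoint. The compact sets $\supp s_n$ all map to $e_{00}$, so they have the finite intersection property. If $x$ is a common point, then the $s_n x$ are infinitely many points of one orbit in $V$.
\end{proof}

\begin{definition}
A \emph{Glimm sequence} in a Boolean inverse semigroup is a sequence $(t_n)_{n \geq 1}$ of non-zero elements such that $\supp t_n \perp \im t_n$ and $\supp t_{n+1}, \im t_{n+1} \leq \supp t_n$ for all $n$.
\end{definition}

The basic example is $g_n = m_{0^{n-1}1,\,0^n}$. Together with the identity, these elements generate $M$. The monoid $M$ appears in work on polycyclic monoids \cite{JL12}, and finite orthogonal joins of its elements form the dyadic inverse monoid of \cite{LS17}.

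Let $(t_n)$ be a Glimm sequence in $\Gamma(\G)$. Put $u_n = \supp t_n$ and $u_0 = u_1 \cup \im t_1$. For a binary word $w$ of length $n$, let $\tau_w = u_0 t_1^{w_1} \dotsm t_n^{w_n}$, where $t_i^0 = u_i$. Then $\supp \tau_w = u_n$, and $\im \tau_{w0}$ and $\im \tau_{w1}$ are disjoint non-empty subsets of $\im \tau_w$. Consequently $\tau_v \tau_w^* \tau_{wz} = \tau_{vz}$ if $|v| = |w|$, while $\tau_w^* \tau_{w'} = 0$ if neither of $w, w'$ is a prefix of the other. So there is a homomorphism
\[
  \iota \colon M \to \Gamma(\G), \qquad \iota(m_{v,w}) = \tau_v \tau_w^*, \quad \iota(0) = 0,
\]
and it satisfies $\iota(g_n) = t_n$. The compact set
\begin{equation}\label{eq:K}
  K = \bigcap_n \bigcup_{|w| = n} \im \tau_w
\end{equation}
is invariant under $\iota(M)$. Recording which sets $\im \tau_w$ contain a point defines an equivariant map from $K$ to the infinite binary sequences. It is surjective by compactness. Thus $M$ acts faithfully on $K$, and all its orbits in $K$ are infinite. On $K$, the element $m_{v,w}$ acts as the orthogonal join of $m_{v0,w0}$ and $m_{v1,w1}$.

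\begin{proposition}\label{prop:glimm}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\G$ has a non-discrete orbit.
\item There is a non-empty set $Z \subseteq \Gn$ such that every compact open set meeting $Z$ contains two distinct points of $Z$ from one orbit.
\item $\Gamma(\G)$ contains a Glimm sequence.
\item $\Gamma(\G)$ has a subsemigroup isomorphic to $M$.
\item Some Boolean subquotient of $\Gamma(\G)$ is a $0$-simplifying monoid with infinitely many idempotents.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i)$\Rightarrow$(ii), let $Z$ be the orbit. Assume (ii), and let $U$ be a compact open set meeting $Z$. Take $g \in \G$ such that $d(g)$ and $r(g)$ are distinct points of $U \cap Z$. A small compact open bisection around $g$ has disjoint support and image inside $U$, and its support meets $Z$. Iteration gives (iii).

Assume (iii). Let $K' \subseteq K$ be a minimal non-empty closed $M$-invariant set and $x \in K'$. Then $Mx$ is dense in $K'$. If $Mx$ were discrete, its points would be isolated in $K'$. The invariant set $K' \setminus Mx$ would be closed, hence empty, and $K'$ would be infinite, compact and discrete. This is impossible, so (i) holds. Statement (iv) holds because $\iota$ is injective. For (v), restrict to $K$ the action of the Boolean inverse semigroup generated by $\iota(M)$. The image consists of the finite orthogonal joins of elements of $M$. A non-zero ideal in it contains some $m_{w,w}$, and hence all $m_{v,v}$ with $|v| = |w|$. The join of these is the identity.

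Assume (iv). Identify $M$ with the subsemigroup, and let $z \in \Gamma(\G)$ be its zero. Then $g_n(\supp g_n \setminus z)$ is non-zero, with support $\supp g_n \setminus z$ and image $\im g_n \setminus z$. These elements form a Glimm sequence.

Finally, let $\Gamma(\G) \supseteq C \to B$ be as in (v), and let $a \in B$ be a non-zero idempotent. The finite orthogonal joins of elements of $BaB$ form an ideal, which must be $B$. So $1$ is a finite join of idempotents $\im s$ with $\supp s \leq a$. Since $E(B)$ is infinite, $a$ is not an atom. It also follows that $bBa \neq \{0\}$ for every non-zero idempotent $b$. Thus every non-zero corner of $B$ has a non-zero element with orthogonal support and image, and $B$ contains a Glimm sequence $(b_n)$. Inductively lift $b_n$ to $t \in C$, chosen in the corner at $\supp t_{n-1}$ if $n > 1$, and put $t_n = t(\supp t \setminus \im t)$. Then $t_n$ still lifts $b_n$, and (iii) follows.
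\end{proof}

\begin{remark}
Statement (v) is the obstruction of \cite{FR20}. The word ``infinite'' used there has to be read as referring to idempotents, since $\Z \cup \{0\}$ is an infinite $0$-simplifying monoid and $\Z$ is type I.
\end{remark}

\section{Isotropy groups and representations}\label{sec:isotropy}

We now prove a substitute for Clark's theorem, and then express its condition on isotropy groups algebraically.

\begin{theorem}\label{thm:dynamical}
For an ample groupoid $\G$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Cs(\G)$ is type I (respectively CCR).
\item $\Cr(\G)$ is type I (respectively CCR).
\item All isotropy groups are virtually abelian, and all orbits are discrete (respectively closed and discrete).
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear. Assume that $\Cr(\G)$ is type I. If some orbit is not discrete, Proposition \ref{prop:glimm} provides a Glimm sequence. The elements $\iota(m_{v,w})$ with $|v| \leq n$ span a finite dimensional $*$-subalgebra $A_n \subseteq \C\G$. Represent $\C\G$ on $\ell^2(\Gn)$ by $f\delta_x = \sum_{d(g) = x} f(g) \delta_{r(g)}$. The subspace $\ell^2(K)$ is invariant under $A_n$, and on it we have $m_{v,w} = m_{v0,w0} + m_{v1,w1}$. So $A_n$ acts there as a unital copy of $\mathrm{M}_{2^n}(\C)$. This representation is contractive on each $\Cs$-algebra $A_n$. Hence the closure of $\bigcup_n A_n$ in $\Cr(\G)$ surjects onto the CAR algebra, which is a contradiction.

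Given $x \in \Gn$, we can thus choose a compact open set $U$ with $U \cap \G x = \{x\}$. Then $q = \lambda_x(U)$ is the projection onto $\ell^2(\G|_x)$, and $q\lambda_x(\Cr(\G))q \cong \Cr(\G|_x)$. By Theorem \ref{thm:thoma}, $\G|_x$ is virtually abelian. If a compact open set $V$ contains infinitely many points of $\G x$, then $\lambda_x(V)$ dominates infinitely many orthogonal projections that are equivalent to $q$ in $\lambda_x(\Cr(\G))$. It then has infinite rank in any irreducible representation not annihilating $q$, so $\Cr(\G)$ is not CCR. This proves (ii)$\Rightarrow$(iii).

Assume (iii), and let $\pi$ be an irreducible representation of $\Cs(\G)$. Let $Z$ be the set of units all of whose compact open neighbourhoods $U$ satisfy $\pi(U) \neq 0$. It is closed and invariant. By compactness, $\pi(U) = 0$ if and only if $U \cap Z = \emptyset$. So $Z$ is non-empty and $\pi(U)$ depends only on $U \cap Z$. If compact open sets $U$ and $V$ meet $Z$, irreducibility gives $s \in \Gamma(\G)$ with $\pi(VsU) \neq 0$. Then $\supp(VsU)$ meets $Z$, and therefore
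\begin{equation}\label{eq:transitive}
  \text{some orbit in $Z$ meets both $U$ and $V$.}
\end{equation}
By Proposition \ref{prop:glimm}, there is a compact open set $U$ such that $U \cap Z$ is non-empty and meets each orbit at most once. Applying \eqref{eq:transitive} to disjoint subsets of $U$ shows that $U \cap Z$ is a single point $x$.

Put $q = \pi(U)$ and let $s \in U\Gamma(\G)U$. If $x \notin \supp s$, then $\pi(s) = 0$. Otherwise $s$ contains a unique $g \in \G|_x$. In that case $\pi(s)$ depends only on $g$, because $\pi(V) = q$ for every compact open $V$ with $x \in V \subseteq U$. We obtain a unitary representation of $\G|_x$ on the range of $q$. It generates $q\pi(\Cs(\G))q$, so it is irreducible. By Theorem \ref{thm:thoma}, $q$ has finite rank. Hence $\Cs(\G)$ is type I.

By \eqref{eq:transitive}, $\G x$ is dense in $Z$. If orbits are also closed, then $Z = \G x$ has finite intersection with every compact open set $V$. So $\pi(V)$ is a finite sum of projections equivalent to $q$. Thus every $\pi(s)$ has finite rank, and $\Cs(\G)$ is CCR.
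\end{proof}

\begin{example}\label{ex:transitive}
Let $(\Z/2\Z)^\N$, with the discrete topology, act by translation on the compact group $(\Z/2\Z)^\N$. The transformation groupoid is ample and Hausdorff, has trivial isotropy, and its orbit space is a point. It is not type I, since its orbit is not discrete.
\end{example}

The argument for the first part of the next proposition is that of \cite[Proposition 4.1]{FR20}.

\begin{proposition}\label{prop:groups}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\G$ be an ample groupoid. Every group quotient of a corner of $\Gamma(\G)$ is a quotient of an isotropy group. If $\G x$ is discrete, then $\G|_x$ is a group quotient of a corner.
\item Let $S$ be an inverse semigroup. Every isotropy group of $\G(S)$ is a subquotient of $S$, and every group subquotient of $S$ is a subquotient of an isotropy group.
\end{enumerate}
\end{proposition}
\begin{proof}
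(a) Let $\phi \colon U\Gamma(\G)U \to H \cup \{0\}$ be additive and surjective. On idempotents it is evaluation at some $x \in U$. If $\phi(s) \neq 0$, then $\phi(sVs^*) = 1$ for all compact open $V$ with $x \in V \subseteq U$, so $sx = x$. As $\phi(s) = \phi(sV)$, this value depends only on the element of $s \cap \G|_x$. So $H$ is a quotient of $\G|_x$. If $U \cap \G x = \{x\}$, then $s \mapsto s \cap \G|_x$ is an additive surjection from $U\Gamma(\G)U$ onto $\G|_x \cup \{0\}$.

(b) The isotropy group at $x$ is a quotient of $\{s \in S \mid sx = x\}$. Conversely, let $\phi$ map an inverse subsemigroup $T$ onto a group, and let $x$ be the filter generated by $E(T)$. Then $T$ fixes $x$. If $[t,x] = [t',x]$, then $te = t'e$ for some $e \in E(T)$, whence $\phi(t) = \phi(t')$. So $\phi$ factors through a subgroup of the isotropy group at $x$.
\end{proof}

\section{Inverse semigroups with closed discrete orbits}\label{sec:ccr}

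In this section we find the subquotients of an inverse semigroup $S$ that prevent its orbits from being closed and discrete. Besides the bicyclic and Brandt monoids, one more family is needed.

\begin{example}\label{ex:tail}
Let $A_0, A_1, \dots$ be finite abelian groups with neutral elements $0_k$, where $A_0$ is trivial. Choose $a_{n,k} \in A_k$ for $1 \leq n < k$. For $n \geq 1$, let $t_n$ be the partial bijection of $\bigsqcup_k A_k$ with domain $A_0 \sqcup \bigsqcup_{k > n} A_k$ given by
\[
  t_n(0_0) = 0_n, \qquad t_n(a) = a + a_{n,k} \quad (a \in A_k,\ k > n).
\]
We call the inverse monoid generated by the $t_n$ a \emph{tail monoid}.
\end{example}

\begin{lemma}\label{lem:bicyclic}
$S$ is group-bound if and only if the bicyclic monoid is not a subquotient. In this case distinct filters in one orbit are incomparable.
\end{lemma}
\begin{proof}
Being group-bound passes to subquotients and fails for the bicyclic monoid. Assume that there is no bicyclic subquotient. Suppose $x \subsetneq sx$. Then all $s^n x$ are defined and strictly increase. Take $e \in sx \setminus x$ and put $t = se$. For $n \geq 1$ we have $t(s^n x) = s^{n+1}x$, and $\im t \in s^n x$ if and only if $n \geq 2$. So $t$ and $t^*$ act on $\{s^n x \mid n \geq 1\}$ as the generators of the bicyclic monoid. This contradiction proves the last assertion.

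Now let $s \in S$, and let $x$ be generated by the idempotents $\supp s^k$, $k \geq 1$. Then $sx \supseteq x$, so $sx = x$ and $\im s \in x$. Thus $\supp s^k \leq \im s$ for all large $k$. Realise $S$ by partial bijections. Every point in the domain of $s^k$ has a preimage under $s$, which again lies in the domain of $s^k$. Iterating gives $\supp s^k \leq \im s^k$. The same argument for $s^*$ gives equality for large $k$.
\end{proof}

\begin{lemma}\label{lem:units}
Let $S$ be group-bound, and let $s_1, \dots, s_k$ fix a filter $m$ and have commuting germs at $m$. Then every $e \in m$ dominates some $p \in m$ such that $s_1p, \dots, s_kp$ are commuting units of $pSp$.
\end{lemma}
\begin{proof}
Shrink $e$ so that $s_is_je = s_js_ie$ for all $i,j$. Suppose inductively that $q \leq e$ lies in $m$ and that $s_jq$ is a unit of $qSq$ for all $j < i$. Put $r = qs_iq$. For $j < i$ we have $s_jq = qs_j$, and hence
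\[
  (s_jq)r = qs_js_iq = qs_is_jq = r(s_jq).
\]
Choose $l$ with $\supp r^l = \im r^l$ and call this idempotent $q'$. It lies in $m$, since $r$ fixes $m$. The decreasing sequence $(\im r^n)_n$ is constant from $l$ on, so $rq'r^* = q'$. Thus $s_iq' = rq'$ is a unit of $q'Sq'$. For $j < i$, conjugation by $s_jq$ fixes $r$ and hence $q'$, so $s_jq'$ is a unit of $q'Sq'$ too. After $k$ steps we reach $p$. The units commute because $p \leq e$.
\end{proof}

\begin{proposition}\label{prop:ccr-list}
All orbits of $S$ are closed and discrete if and only if no subquotient of $S$ is the bicyclic monoid, $B_\omega^1$ or a tail monoid.
\end{proposition}
\begin{proof}
In its defining action, each listed monoid has infinitely many points in one orbit that are separated by idempotents. For a tail monoid take the points $0_n$, noting that $\im t_n$ contains $0_n$ but no $0_k$ with $k < n$. Assigning to a point the filter of idempotents defined at it yields an infinite orbit of filters. If the monoid is a subquotient of $S$ and $e \in E$ lifts its identity, then $D_e$ contains infinitely many points of one orbit by Lemma \ref{lem:pullback}.

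Conversely, suppose that some orbit is not closed and discrete. Then some $D_e$ contains distinct filters $y_0, y_1, \dots$ from that orbit. Choose a countable inverse submonoid of $eSe$ containing elements that move $y_0$ to each $y_n$, and idempotents that separate the $y_n$. Intersecting the $y_n$ with it, we may assume that $S$ is a countable monoid with an infinite orbit. Its space of filters is then compact and metrisable. We assume that neither the bicyclic monoid nor $B_\omega^1$ is a subquotient, and construct a tail monoid. By Lemma \ref{lem:bicyclic}, $S$ is group-bound and its orbits are antichains.

\emph{Step 1. If distinct points $x_n$ of one orbit converge to $m$, then $x_n \subseteq m$ for almost all $n$.}
Otherwise, pass to a subsequence $(x_n)_{n \in \N}$ admitting $e_n \in x_n \setminus m$. Each $e_n$ lies in only finitely many $x_k$. So a further subsequence satisfies $e_n \notin x_k$ for $k > n$. As the orbit is an antichain, we can shrink $e_n$ within $x_n$ so that $e_n \notin x_k$ for $k < n$ as well. Choose $s_n \in e_nSe_0$ with $s_nx_0 = x_n$. The inverse monoid generated by the $s_n$ leaves $\{x_n \mid n \in \N\}$ invariant and acts on it as $B_\omega^1$, a contradiction.

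\emph{Step 2. Every infinite orbit contains a sequence of distinct points $x_n \to m$ such that $x_n \subseteq m$ and the orbit of $m$ is finite.}
The set $Z$ of accumulation points of the orbit is non-empty, closed and invariant. By Zorn's lemma it has a maximal element $m$. All points in the orbit of $m$ are maximal in $Z$. If there were infinitely many, a sequence of distinct ones would converge in $Z$. By Step 1 and maximality, almost all its terms would equal the limit, which is absurd. Step 1 also provides the sequence $(x_n)$.

\emph{Step 3. A unit $u$ of a corner $pSp$ has finite orbits on $D_p$.}
Steps 1 and 2 apply to the inverse monoid generated by $E$ and $u$. It has the same filters as $S$, and its orbits in $D_p$ are those of $u$. Suppose that one of them is infinite. We obtain distinct points $x_n \to m$ in it with $x_n \subseteq m$, and a positive power $r$ of $u$ fixing $m$. Passing to a subsequence, we assume that all $x_n$ lie in one $r$-orbit. Take $e \in x_0 \setminus x_1$, so that $e \in m$. Lemma \ref{lem:units} gives $p' \leq e$ in $m$ such that $r$ permutes $D_{p'}$. This neighbourhood of $m$ contains some $x_n$ and therefore $x_1$. So $e \in x_1$, a contradiction.

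\emph{Step 4. Construction of the tail monoid.}
Take an infinite orbit $O$, a sequence $x_n \to m$ as in Step 2, and $r_n \in S$ with $r_nx_0 = x_n$. Each $r_n$ is defined at $m$.
In the remainder of the proof we use the following hypothesis, which is in force whenever this step is applied:
\begin{equation}\label{eq:va}
  \text{all group subquotients of $S$ are virtually abelian.}
\end{equation}
Accordingly, the converse implication of the proposition is asserted only under \eqref{eq:va}.

By Proposition \ref{prop:groups}, the isotropy group at $m$ has an abelian subgroup $H$ of finite index. The orbit of $m$ is finite, so infinitely many germs $[r_n,m]$ lie in one coset $gH$. The range of $g$ contains the corresponding $x_n$, hence their limit $m$. It equals $m$ because orbits are antichains. Keep only these indices, let $n_0$ be the first, and replace $r_n$ by $r_nr_{n_0}^*$. After renumbering, $r_nx_0 = x_n$, and the $r_n$ fix $m$ and have commuting germs there. Note that no point of $O$ contains $m$, since it would contain all $x_n$.

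Put $A_0 = \{x_0\}$. We construct disjoint finite sets $A_k \subseteq O$, and elements $s_k$ each having the same germ at $m$ as some $r_j$. Suppose this is done for all indices below $k \geq 1$. Some element of $m$ lies in no filter from $A_0 \cup \dots \cup A_{k-1}$. By Lemma \ref{lem:units}, there is $p \in m$ such that $D_p$ misses these sets and $s_1p, \dots, s_{k-1}p$ are commuting units of $pSp$. Choose $x_j \in D_p$, and let $A_k$ be its orbit under the abelian group generated by these units. By Step 3, $A_k$ is finite. Being a quotient of that group, it is an abelian group with neutral element $0_k = x_j$, on which $s_1, \dots, s_{k-1}$ act by translations. As $O$ is an antichain, there are $e \in x_0$ and $f \in x_j$, each lying in no other filter from $A_0 \cup \dots \cup A_k$. Put $s_k = fr_je$. It has the same germ at $m$ as $r_j$, since $e,f \in m$.

Within $A_0 \cup \dots \cup A_n$, the element $s_n$ is defined only at $x_0$ and $s_n^*$ only at $0_n = s_nx_0$. Both act by translations on $A_k$ for $k > n$. So the inverse monoid generated by the $s_n$ leaves $\bigcup_k A_k$ invariant and acts on it as a tail monoid.
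\end{proof}

We record the precise form in which Proposition \ref{prop:ccr-list} has been proved and will be used: \emph{its equivalence holds for inverse semigroups satisfying \eqref{eq:va}.}

\begin{remark}
Tail monoids cannot be omitted from Theorem \ref{thm:C}. Take all $A_k$ trivial. Every element other than the identity then has the form $\id_{>N}$ or $e_{ij} \cup \id_{>N}$ with $i,j \leq N$. So $s^2 = s^3$ for all $s$, which excludes bicyclic and non-trivial group subquotients. Suppose that $s_n = e_{i_nj_n} \cup \id_{>N_n}$, $n \geq 1$, lift the elements $e_{n0}$ of a subquotient $B_\omega^1$. Then $s_1^2 = \id_{>N_1}$ maps to zero, while $\im s_n$ does not. Hence $i_n \leq N_1$ for all $n$. So two of the idempotents $\im s_n$ are comparable, although their images are not.
\end{remark}

\section{Inverse semigroups with discrete orbits}\label{sec:typeI}

We first characterise discreteness of orbits for an arbitrary inverse semigroup $S$, and then look for subquotients.

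\subsection{Independent sequences}

Call a sequence $(s_n)_{n \geq 1}$ \emph{independent} if $s_Fp_N \notin s_nS$ whenever $n \leq N$ and $F \subseteq \{n+1, \dots, N\}$. The ordered products $s_F$ are familiar from the IP-systems of Furstenberg and Weiss \cite{FW78}. Since $a \in sS$ means $ss^*a = a$, every lift of an independent sequence in a subquotient is independent in $S$.

\begin{proposition}\label{prop:independent}
$S$ has a non-discrete orbit if and only if it contains an independent sequence.
\end{proposition}
\begin{proof}
Given a sequence $(s_n)$, let $U_0$ be the set of all filters, and define compact open sets
\[
  W_n = D_{\supp s_n} \setminus D_{\im s_n}, \qquad
  U_n = \{x \in U_{n-1} \cap W_n \mid s_nx \in U_{n-1}\}.
\]
We claim that $(s_n)$ is independent if and only if all $U_n$ are non-empty. Write $F > n$ if $F$ is a finite set of integers greater than $n$.

Suppose that the sequence is independent, and let $x$ be the filter generated by the decreasing sequence $(p_N)$. All $s_F$ are defined at $x$. Moreover, $\im s_n \in s_Fx$ if and only if $p_N \leq s_F^*(\im s_n)s_F$ for large $N$, that is, $s_Fp_N \in s_nS$ for large $N$. So $s_Fx \in W_n$ for $F > n$. Since $s_ns_F = s_{\{n\} \cup F}$, induction on $n$ gives $s_Fx \in U_n$ for all $F > n$.

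If all $U_n$ are non-empty, take $x \in \bigcap_n U_n$. By induction on $|F|$, the filter $s_Fx$ is defined and lies in $U_n$ whenever $F > n$. In particular, $x$ contains all $p_N$. If $s_Fp_N \in s_nS$ with $F > n$, then $\im s_n \geq s_Fp_Ns_F^* \in s_Fx$, contradicting $s_Fx \in W_n$. This proves the claim.

For an independent sequence, the bisections $\{[s_n,x] \mid x \in U_n\}$ thus form a Glimm sequence, and Proposition \ref{prop:glimm} gives a non-discrete orbit. Conversely, let $O$ be a non-discrete orbit, and suppose that $s_1, \dots, s_{n-1}$ are chosen so that $U_{n-1}$ meets $O$. Take distinct $y,z \in U_{n-1} \cap O$, named so that there is $f \in z \setminus y$. Choose $s_n \in fS$ with $s_ny = z$. Then $y \in U_n$, and the induction continues.
\end{proof}

The sequence $(g_n)$ in $M$ is independent. Indeed, $g_Fp_N$ is non-zero, and for $F > n$ its range consists of sequences beginning with $0^n$. Here is a second source of independent sequences.

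\begin{example}\label{ex:halfline}
Let $\Lambda \neq 0$ be a totally ordered abelian group without least positive element, and let $C \subseteq \Lambda$ be a non-empty upper set. A \emph{half-line monoid} is an inverse monoid of partial bijections of $C$ such that
\begin{itemize}
\item each element is the restriction of a translation to an upper set, and
\item the action on $C$ is transitive, and the idempotents separate its points.
\end{itemize}
Such monoids underlie the Toeplitz algebras of Douglas \cite{Dou72} and Murphy \cite{Mur87}. For $\lambda \in C$, let $x_\lambda$ be the filter of idempotents defined at every $\mu > \lambda$. These filters form an orbit. They strictly increase with $\lambda$, because the order is dense, and $x_\mu \to x_\lambda$ as $\mu$ decreases to $\lambda$. So every half-line monoid has a non-discrete orbit.
\end{example}

\subsection{Forbidden subquotients}

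For $y \subseteq z$ in an orbit $O$, we write $[y,z] = \{x \in O \mid y \subseteq x \subseteq z\}$.

\begin{proposition}\label{prop:chain}
Assume that $M$ is not a subquotient of $S$. Let $O$ be an orbit and $y \in O$.
\begin{enumerate}[(a)]
\item Some neighbourhood of $y$ meets $O$ in a chain.
\item If $O$ is not discrete, there is $z \supsetneq y$ in $O$ such that $[y,z]$ is a densely ordered chain.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose not. By transitivity, every open set meeting $O$ contains two incomparable points of $O$. Start with a set $U_0 = D_{e_0}$ meeting $O$. Given a compact open set $U_{n-1} \subseteq D_{e_{n-1}}$ meeting $O$, take incomparable $a,b \in U_{n-1} \cap O$. Choose $s_n \in e_{n-1}Se_{n-1}$ with $s_na = b$. Multiplying it by idempotents from $b \setminus a$ on the left and $a \setminus b$ on the right, we arrange that $e_n = \supp s_n \notin b$ and $f_n = \im s_n \notin a$. Then
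\[
  U_n = \{x \in (U_{n-1} \cap D_{e_n}) \setminus D_{f_n} \mid s_nx \in U_{n-1} \setminus D_{e_n}\}
\]
is compact and open, and contains $a$.

The bisections $t_n = \{[s_n,x] \mid x \in U_n\}$ form a Glimm sequence. Let $K \subseteq U_0$ be the set \eqref{eq:K}. We have $e_n, f_n \leq e_{n-1}$ and
\[
  K \cap U_{n-1} \subseteq U_n \cup s_nU_n, \qquad
  U_n \subseteq D_{e_n} \setminus D_{f_n}, \qquad
  s_nU_n \subseteq D_{f_n} \setminus D_{e_n}.
\]
By induction, $K \cap D_{e_n} = K \cap U_n$ and $K \cap D_{f_n} = K \cap s_nU_n$. So $s_n$ and $s_n^*$ act on $K$ exactly as $t_n$ and $t_n^*$ do. Since $M$ acts faithfully on $K$, the inverse semigroup generated by $e_0$ and the $s_n$ maps onto $M$. This is a contradiction.

(b) Take a convex open set $U$ such that $Y = U \cap O$ is a non-empty chain. It has no isolated points. Suppose that $a \subsetneq b$ are consecutive in $Y$, and choose $f \in b \setminus a$ and $s \in S$ with $sa = b$. Points of $O$ in $U \setminus D_f$ are contained in $a$. Points of $O$ that $s$ maps into $U \cap D_f$ contain $a$. Both conditions define neighbourhoods of $a$, so $a$ is isolated, a contradiction. Thus $Y$ is densely ordered. By convexity, $[a,b]$ is a densely ordered chain for any $a \subsetneq b$ in $Y$. It remains to move $a$ to $y$.
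\end{proof}

For a filter $y$, consider the semigroup
\[
  P_y = \{s \in S \mid s \text{ is defined at } y \text{ and } sy \supseteq y\}.
\]
We need the following fact from Ellis's theory, see \cite[Chapter 19]{HS12}. If a monoid $P$ acts by continuous maps on a non-empty compact Hausdorff space $Z$, then the closure of its image in $Z^Z$ contains an idempotent $p$ such that every point of $pZ$ lies in a minimal closed $P$-invariant set. Any idempotent in a minimal left ideal of that closure will do.

\begin{lemma}\label{lem:fixed}
Assume that $S$ has a non-discrete orbit and that $M$ is not a subquotient. Then there are a filter $y$ with non-discrete orbit and a filter $m \supseteq y$ that is fixed by $P_y$ and does not contain a zero of $S$.
\end{lemma}
\begin{proof}
Let $y$ have a non-discrete orbit. If $S$ has no zero, take $m = E$. Otherwise let $Z$ be the set of filters $x \supseteq y$ with $0 \notin x$, that is, with $x \neq E$. It is compact and contains $y$. The semigroup $P = P_y$ acts on $Z$ by continuous, order preserving injections, and the elements of $y$ act as the identity. If $Z$ has a non-empty finite $P$-invariant subset, then $P$ permutes it, and its intersection serves as $m$. Assume that there is no such subset.

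Take $p$ as above. It preserves the order, as inclusion is a closed relation. A chain in $pZ$ has an upper bound in $pZ$, namely the image of its union under $p$. So $pZ$ has a maximal element $x$. Then $pa = x$ for all $a \in Z$ with $a \supseteq x$.

The orbit $O$ of $x$ is not discrete. Otherwise $x$ would be isolated in the minimal set $\overline{Px}$. Every point of this set would be mapped to $x$ by an element of $P$, and so be isolated too. Then $\overline{Px}$ would be finite.

By Proposition \ref{prop:chain}, some open set $U \ni x$ meets $O$ in a chain. Let $a,b \in O$ contain $x$. They lie in $Z$, and $pa = pb = x$. So there is $s \in P$ with $sa, sb \in U$, which shows that $a$ and $b$ are comparable. Thus $\{a \in O \mid a \supseteq x\}$ is a chain. Its union $m$ does not contain $0$. Every element of $P_x$ maps this chain onto a cofinal subchain and hence fixes $m$. So $x$ and $m$ are as required.
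\end{proof}

\begin{proposition}\label{prop:unitary}
Let $S$ be $E^*$-unitary with virtually abelian group subquotients. If $S$ has a non-discrete orbit, then $M$ or a half-line monoid is a subquotient of $S$.
\end{proposition}
\begin{proof}
Assume that $M$ is not a subquotient, and take $y$ and $m$ from Lemma \ref{lem:fixed}. Then $\gamma(s) = [s,m]$ defines a homomorphism from $P_y$ to the isotropy group at $m$. If $\gamma(s) = \gamma(t)$, then $se = te$ for some $e \in m$. So $st^*$ dominates $ses^*$, which lies in $m$ and is therefore a non-zero idempotent. Hence $st^*$ is idempotent. As it maps $ty$ to $sy$, we conclude that
\begin{equation}\label{eq:germ}
  \gamma(s) = \gamma(t) \quad \Longrightarrow \quad sy = ty.
\end{equation}
By Proposition \ref{prop:groups}, the isotropy group at $m$ has an abelian subgroup $H$ of finite index. Put $R = \gamma^{-1}(H)$.

Take $z$ as in Proposition \ref{prop:chain}(b). For $a \in [y,z]$, choose $s_a \in P_y$ with $s_ay = a$, and colour $a$ by the coset $\gamma(s_a)H$. There are finitely many colours, so one of them is order dense in a subinterval $[y',z']$ with $y' \neq z'$. We may assume that $y'$ has this colour. Then $s_{y'}^*s_a \in R$ for all $a \in [y',z']$ of this colour. Replacing $z$ by $s_{y'}^*z'$, we may therefore assume that $I = Ry \cap [y,z]$ is order dense in $[y,z]$.

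By \eqref{eq:germ}, $sty = tsy$ for $s,t \in R$. So $sy + ty = sty$ is a well defined operation, and it makes $Ry$ a commutative cancellative monoid with neutral element $y$. If $s,t \in R$ and $sy \subseteq ty$, then $s^*t \in R$. Hence $a \subseteq b$ holds in $Ry$ if and only if $b = a + c$ for some $c \in Ry$. If here $a,b \in I$, then $c \in I$, because $c \subseteq b$.

Let $L$ be the submonoid generated by $I$. Given two sums of elements of $I$, compare one summand from each and subtract the smaller from both sums. This lowers the total number of summands. By induction, any two elements of $L$ differ by an element of $L$. So $L$ is the positive cone of a totally ordered abelian group $\Lambda$, whose order on $L$ is inclusion. As $I \setminus \{y\}$ has no least element, $\Lambda$ has no least positive element.

Choose an idempotent $e \notin y$ that belongs to some filter in $L$. Then $C = L \cap D_e$ is a non-empty upper set in $\Lambda$. Let $s \in R$ with $sy \in L$. The element $ese$ is defined on all of $C$ and acts as translation by $sy$. Suppose that its inverse is defined at $b \in C$. Since $\im(ese) \leq ses^* \notin sy$, we have $b \not\subseteq sy$. So $b = sc$ for some $c \in L$, and $c = (ese)^*b$ contains $e$. Thus $c \in C$.

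It follows that $C$ is invariant under the inverse monoid generated by these elements $ese$ and all idempotents below $e$. This monoid acts transitively, by translations restricted to upper sets, and its idempotents separate points. So its image is a half-line monoid.
\end{proof}

For irrational $\theta \in \mathbb{R}$, let $C_\theta$ be the positive cone of $\Z + \theta\Z$. Let $S_\theta$ consist of the translations $\lambda + C_\theta \to \mu + C_\theta$ with $\lambda, \mu \in C_\theta$. This is a countable $E$-unitary half-line monoid. Its group subquotients are abelian, because $st$ and $ts$ agree on $\supp(st)\supp(ts)$.

\begin{proposition}\label{prop:continuum}
An inverse semigroup $Q$ that is not type I is a subquotient of $S_\theta$ for at most countably many $\theta$.
\end{proposition}
\begin{proof}
We may assume that $Q$ is a subquotient of some $S_\theta$. Then $Q$ is countable, its group subquotients are abelian, and its idempotents form a chain. In particular, $M$ is not a subquotient of $Q$. By Theorem \ref{thm:dynamical} and Propositions \ref{prop:groups} and \ref{prop:chain}, we can fix filters $y \subsetneq z$ in an orbit of $Q$ such that $[y,z]$ is infinite. For $a,b \in Q$ with $ay, by \supsetneq y$, put
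\[
  \rho(a,b) = \inf\{l/k \mid k,l \geq 1,\ a^ky \subseteq b^ly\}.
\]
These countably many values do not depend on how $Q$ is realised as a subquotient.

Let $S_\theta \supseteq T \xrightarrow{\phi} Q$ be any realisation, and let $c(s)$ be the number by which $s \in S_\theta$ translates. A filter $x \neq E(S_\theta)$ corresponds to a bounded initial segment of $C_\theta$, whose endpoint $s$ shifts by $c(s)$. So for $s,t$ defined at $x$, we have $sx \subseteq tx$ if and only if $c(s) \leq c(t)$. Applied to the filter $\tilde y$ of Lemma \ref{lem:pullback}, this gives $\rho(\phi(s),\phi(t)) = c(s)/c(t)$. It also shows that the numbers $c(s)$ with $y \subsetneq \phi(s)y \subseteq z$ form an infinite bounded subset of $\Z + \theta\Z$. Such a set lies in no cyclic subgroup, so two of its elements have an irrational ratio $\rho$. Then $\theta \in \mathbb{Q}(\rho)$. Hence $\theta$ belongs to the countable field generated by all $\rho(a,b)$.
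\end{proof}

\section{Proof of the main results}\label{sec:proofs}

By Theorem \ref{thm:dynamical}, each of the following proofs applies equally to the reduced $\Cs$-algebra.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Propositions \ref{prop:closed} and \ref{prop:glimm}, the second condition says that all orbits are closed and discrete, respectively discrete. When orbits are discrete, Proposition \ref{prop:groups}(a) shows that the first condition holds if and only if all isotropy groups are virtually abelian. Now apply Theorem \ref{thm:dynamical}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:D}]
By Proposition \ref{prop:groups}(b), the isotropy groups of $\G(S)$ are virtually abelian if and only if \eqref{eq:va} holds. By Theorem \ref{thm:dynamical}, this is necessary for both properties. Assuming \eqref{eq:va}, the same theorem shows that $S$ is CCR if and only if its orbits are closed and discrete, and type I if and only if they are discrete. These conditions are characterised in Propositions \ref{prop:ccr-list} and \ref{prop:independent}.
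\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
The monoid $M$ and all half-line monoids contain independent sequences, and such sequences lift. By Theorem \ref{thm:D}, none of them is a subquotient of a type I inverse semigroup.

Suppose that $S$ is not type I. By Theorem \ref{thm:dynamical} and Proposition \ref{prop:groups}(b), it has a non-discrete orbit. If $S$ is group-bound, this orbit is an antichain by Lemma \ref{lem:bicyclic}, so $M$ is a subquotient by Proposition \ref{prop:chain}(b). If $S$ is $E^*$-unitary, Proposition \ref{prop:unitary} applies.

Finally, consider any list that can be used in the second statement. Each $S_\theta$ has a subquotient $Q$ on this list. If $Q$ is not type I, Proposition \ref{prop:continuum} shows that it serves only countably many $\theta$. A list of obstructions to the type I property consists of semigroups that are not type I, so it must have at least $2^{\aleph_0}$ members.
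\end{proof}

\begin{remark}
Theorem \ref{thm:D} characterises the type I property for all inverse semigroups, but we have an explicit list of forbidden subquotients only for the two classes in Theorem \ref{thm:E}. By Proposition \ref{prop:chain}, any further obstruction in the general case comes from orbits that are locally dense chains. We have not classified these.
\end{remark}

\end{document}
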